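\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,setspace,natbib,booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title{A One-Inequality Approach to Optimal Randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\onehalfspacing

\begin{abstract}
Shen, K\"ubler, Yang, and Zhou compute optimal lotteries in non-convex planning problems by averaging the deterministic maximizers met during subgradient descent on the dual. We give a short, self-contained proof that this procedure converges. One telescoping sum shows that the averaged lottery is nearly optimal even after it pays a growing quadratic penalty for violating the constraints. Optimality and feasibility are both read off from this inequality, as is the equality of the lottery value and the dual value. The proof never bounds the multipliers and does not need optimal multipliers to exist. It requires only a feasible lottery and learning rates that vanish and have an infinite sum.
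\end{abstract}

\newpage

\section{Introduction}

Incentive constraints often make a planner's feasible set non-convex, and a lottery may then outperform every deterministic allocation \citep{myerson1982,prescott1984}. The best lottery solves a linear program, but one with a variable for each allocation.

\citet{skyz2025}, henceforth SKYZ, avoid this program. They repeatedly maximize the deterministic Lagrangian, adjust the multipliers by a subgradient step, and record how often each allocation is chosen. Their main theorem (SKYZ, Theorem 2.5) states that the weighted empirical distribution is eventually $\epsilon$-optimal, provided that Lagrange multipliers exist and that the learning rates are square-summable but not summable. Their proof imports a theorem on the convergence of the multipliers, separates positive from zero limiting multipliers, establishes complementary slackness in the limit, and then estimates three terms in the objective.

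In this paper, we replace these steps by one inequality, which rests on three observations. First, the maximized Lagrangian is never below the value of a feasible lottery. Second, this fact controls how the distance from the multipliers to any fixed non-negative vector changes in one iteration. Third, if that vector is the accumulated constraint violation itself, a single sum over the iterations bounds the loss in the objective and the violation together.

The shorter proof gives a stronger theorem. The existence of multipliers is replaced by feasibility, and square-summability by the condition that the learning rates tend to zero. The same inequality proves the duality result of SKYZ (Theorem 2.3), without a separation theorem or Slater's condition.

\paragraph{Related Literature.}
The recovery of primal solutions from subgradient averages is classical. With diminishing steps, \citet{larsson1999}, \citet{anstreicher2009}, and \citet{gustavsson2015} obtain it from the convergence of the multipliers. With constant steps, \citet{nedic2009} bound the multipliers by means of Slater's condition.

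The closest earlier work consists of two short arguments. One is the drift-plus-penalty analysis of \citet{neely2010,neely2013,neely2014}, which treats non-convex problems with a constant step and, in its basic form, assumes only feasibility. It sums the increments of the squared norm of the multipliers, and uses a second sum to turn a bound on the multipliers into a bound on the violations. SKYZ also use the first of these sums, in the proof of their Proposition 2.1. The other is the regret argument, which tracks the distance to a test multiplier (\citealp{zinkevich2003}; \citealp[Section 8.5]{beck2017}; for non-convex problems, \citealp{cotter2019}). Our one-step estimate is the standard one from this literature.

Two further ideas are borrowed. Taking the test multiplier proportional to the accumulated violation is a device of \citet{mahdavi2012}, who apply it to a different, regularized algorithm. Deducing a minimax theorem from a learning rule follows \citet{freund1999}. Our contribution is to combine these tools into a proof of the SKYZ theorem that has no separate stage for the multipliers.

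\paragraph{Roadmap.}
Section \ref{sec:method} presents the problem, the algorithm, and the results. Section \ref{sec:compare} compares the argument with earlier ones and gives an example without multipliers. Section \ref{sec:concl} concludes. Appendix \ref{app:proofs} contains the proofs; the main theorem needs only Appendices \ref{app:key} and \ref{app:main}.

\section{Lagrangian Iteration}\label{sec:method}

We work in the setting of SKYZ, with all constraints stacked into one vector. Vector inequalities and the positive part $y^+=\max\{y,0\}$ are taken coordinate by coordinate, and $\|\cdot\|$ is the Euclidean norm.

\subsection{General Setup}

An allocation is a point $z=(a,c)$ of $Z=A\times C$, where $A$ is a finite set of actions and $C$ is a compact box of consumption vectors. The payoff $f$ and the constraint functions $g_1,\dots,g_m,h_1,\dots,h_\ell$ are continuous on $Z$. A lottery is a Borel probability measure $x\in\mathcal P(Z)$. It must satisfy each $g$-constraint in expectation, and each $h$-constraint in expectation for every action separately. Accordingly, define $v:Z\to\mathbb R^{m+\ell|A|}$ by
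\[
v(a,c)=\Big(\big(g_i(a,c)\big)_{i\le m},\ \big(\mathbf 1_{\{a=b\}}\,h_j(a,c)\big)_{j\le \ell,\ b\in A}\Big).
\]
Fix $G>0$ with $\|v(z)\|\le G$ for all $z\in Z$. If $|g_i|,|h_j|\le M$, one may take $G=M\sqrt{m+\ell}$.

We write $f(x)=\int f\,dx$ and $v(x)=\int v\,dx$ for a lottery $x$. The lottery problem is
\begin{equation}\label{eq:lot}
f^*=\sup\{f(x):\ x\in\mathcal P(Z),\ v(x)\le 0\}.
\end{equation}
\emph{Throughout, we assume that some lottery satisfies $v(x)\le0$.} In particular, $f^*$ is finite.

\subsection{A Lagrange Approach}

For a vector of multipliers $p=(\lambda,\gamma)\in\mathbb R_+^{m+\ell|A|}$, the dual function and the dual value of the deterministic problem are
\[
V(p)=\max_{z\in Z}\{f(z)-p\cdot v(z)\},\qquad V^*=\inf_{p\ge0}V(p).
\]
A maximum is at least an average. Hence $V(p)\ge f(x)-p\cdot v(x)\ge f(x)$ for every $p\ge0$ and every feasible lottery $x$, which gives
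\begin{equation}\label{eq:weak}
V^*\ge f^*.
\end{equation}

A \emph{Lagrange multiplier} for an optimal lottery $x^*$ is a vector $p^*\ge0$ such that $x^*$ maximizes $f(x)-p^*\cdot v(x)$ and $p^*\cdot v(x^*)=0$. Such a vector satisfies
\begin{equation}\label{eq:mult}
f(x)-p^*\cdot v(x)\le f^*\quad\text{for all }x\in\mathcal P(Z).
\end{equation}
We do not assume that one exists unless we say so.

\subsection{The Lagrangian iteration algorithm}

Algorithm \ref{alg} is the algorithm of SKYZ in this notation. At $z^k=(a^k,c^k)$, the coordinates of $v$ belonging to actions $b\ne a^k$ vanish, so the corresponding multipliers stay unchanged, as in their formulation. Ties in Step 1 may be broken arbitrarily.

\begin{algorithm}[ht!]
\caption{Lagrangian Iteration (SKYZ)}\label{alg}
Choose $p^1\ge0$ and learning rates $\mu^1,\mu^2,\ldots\ge0$.

\textbf{For $k=1,\dots,n$:}

\quad\textbf{Step 1.} Pick $z^k\in\arg\max_{z\in Z}\{f(z)-p^k\cdot v(z)\}$.

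\quad\textbf{Step 2.} Set $p^{k+1}=\big(p^k+\mu^kv(z^k)\big)^+$.

\textbf{Step 3.} Return $x^n=\frac1{S_n}\sum_{k=1}^n\mu^k\delta_{z^k}$, where $S_n=\sum_{k=1}^n\mu^k>0$.
\end{algorithm}

\subsection{Theoretical Properties of the Algorithm}

We use the same notion of approximation as SKYZ.

\begin{definition}[$\epsilon$-optimal solution]
A lottery $x$ is $\epsilon$-optimal if $f(x)\ge f^*-\epsilon$ and every coordinate of $v(x)$ is at most $\epsilon$.
\end{definition}

All our results follow from the next lemma, which holds for arbitrary learning rates.

\begin{lemma}\label{lem:key}
Let $B_n=\|p^1\|^2+G^2\sum_{k=1}^n(\mu^k)^2$. Whenever $S_n>0$,
\begin{equation}\label{eq:key}
f(x^n)-\frac{S_n}{2}\,\big\|v(x^n)^+\big\|^2\ \ge\ V^*-\frac{B_n}{2S_n}.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix \ref{app:key}.
\end{proof}

The second term on the left is a fine for violating the constraints. Since the fine is non-negative, the payoff must be nearly optimal. Since the payoff is bounded while the rate $S_n/2$ of the fine grows, the violations must vanish. This gives the main theorem.

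\begin{theorem}\label{thm:main}
Suppose that $\mu^k\to0$ and $\sum_{k=1}^\infty\mu^k=\infty$. Then for every $\epsilon>0$ there is an $N$ such that $x^n$ is $\epsilon$-optimal for all $n>N$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

Theorem \ref{thm:main} contains Theorem 2.5 of SKYZ: square-summable rates tend to zero, and a problem with a solution is feasible.

Because \eqref{eq:key} compares the lottery with $V^*$ rather than $f^*$, it also shows that \eqref{eq:weak} is an equality. The following statement contains Theorem 2.3 of SKYZ.

\begin{theorem}\label{thm:dual}
The supremum in \eqref{eq:lot} is attained, and
\[
\max_{x\in\mathcal P(Z)}\ \inf_{p\ge0}\ \{f(x)-p\cdot v(x)\}=f^*=V^*.
\]
Every Lagrange multiplier minimizes $V$. For learning rates as in Theorem \ref{thm:main}, every weak* limit point of $(x^n)$ solves \eqref{eq:lot}.
\end{theorem}
\begin{proof}
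See Appendix \ref{app:dual}.
\end{proof}

When a multiplier exists, it improves the speed of convergence. The next bound has the same exponent in $\epsilon$ as Proposition 2.1 of SKYZ for $\rho<1$, with $\|p^*\|$ in place of an assumed bound on the iterates.

\begin{prop}\label{prop:rate}
If $p^*$ is a Lagrange multiplier, then
\[
f(x^n)\ge f^*-\frac{B_n}{2S_n},\qquad \big\|v(x^n)^+\big\|\le\frac{2\|p^*\|+\sqrt{B_n}}{S_n}.
\]
In particular, let $\mu^k=G^{-1}k^{-(1+\rho)/2}$ with $0<\rho<1$, and let $K=2\|p^*\|+\|p^1\|^2+1+1/\rho$. Then $x^n$ is $\epsilon$-optimal for all $n\ge(GK/\epsilon)^{2/(1-\rho)}$.
\end{prop}
\begin{proof}
See Appendix \ref{app:rate}.
\end{proof}

\section{Comparison to Existing Proofs}\label{sec:compare}

\subsection{The steps that are removed}

Table \ref{tab} lists the main earlier convergence proofs for this type of iteration. Each has a stage that controls either the iterates $p^k$ or an optimal multiplier. The proof of Theorem \ref{thm:main} has no such stage: the multipliers cancel in a telescoping sum, and the last term is discarded because it is a square.

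\begin{table}[ht!]
\centering\footnotesize
\begin{tabular}{llll}
\toprule
 & \textbf{Learning rates} & \textbf{Assumption} & \textbf{Stage for the multipliers}\\
\midrule
SKYZ & square-summable & multipliers exist & convergence of $p^k$\\
\citet{larsson1999} & square-summable & Slater & convergence of $p^k$\\
\citet{nedic2009} & constant & Slater & bound on $p^k$\\
\citet{beck2017} & diminishing & Slater & bound on $p^*$\\
\citet{neely2010,neely2013} & constant & feasibility & growth of $p^k$, second sum\\
Theorem \ref{thm:main} & vanishing & feasibility & none\\
\bottomrule
\end{tabular}
\caption{Ingredients of the convergence proofs}\label{tab}
\end{table}

Against the proofs that pass through the convergence of $p^k$, the saving is most of the argument. Against the drift and regret arguments, it is modest. These are already short, and either can be adapted to yield \eqref{eq:key}. We remove one stage from each and cover the hypotheses of SKYZ directly, but we do not claim a new technique.

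\subsection{An example without multipliers}

A textbook failure of constraint qualification shows that the weaker hypothesis matters. Let there be one action, $C=[0,1]$, the payoff $f(c)=c$, and the single constraint function $g(c)=c^2$. Only the point mass at zero is feasible, so $f^*=0$. For every $\lambda\ge0$ we have $V(\lambda)=\max_c\{c-\lambda c^2\}>0$, so no Lagrange multiplier exists.

The iterates $\lambda^k$ are non-decreasing. If they were bounded by some $\bar\lambda\ge1$, Step 1 would give $c^k\ge1/(2\bar\lambda)$, and Step 2 would give $\lambda^{k+1}\ge\lambda^k+\mu^k/(4\bar\lambda^2)$. This is impossible when $\sum_k\mu^k=\infty$. Thus $\lambda^k\to\infty$, and no proof based on bounded multipliers applies. Theorem \ref{thm:main} does apply, and the algorithm can be run without first relaxing the constraint.

\section{Conclusion}\label{sec:concl}

The convergence of Lagrangian iteration and the duality behind it both follow from inequality \eqref{eq:key}. The argument says nothing about the convergence of the multipliers. That property is not part of the SKYZ theorem, and the example shows that the lotteries can converge without it.

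\singlespacing
\onehalfspacing

\newpage
\appendix
\section*{Appendix}
\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:key}}\label{app:key}

Fix $n$ and put $q=S_n\,v(x^n)^+\ge0$. Replacing a negative coordinate of a vector by zero does not increase its distance to $q$. By Step 1, $p^k\cdot v(z^k)=f(z^k)-V(p^k)\le f(z^k)-V^*$. Therefore
\begin{align*}
\|p^{k+1}-q\|^2&\le\|p^k-q+\mu^kv(z^k)\|^2\\
&\le\|p^k-q\|^2+2\mu^k\big(f(z^k)-V^*-q\cdot v(z^k)\big)+(\mu^kG)^2.
\end{align*}
Sum over $k=1,\dots,n$. We have $\sum_k\mu^kq\cdot v(z^k)=q\cdot S_nv(x^n)=\|q\|^2$, and $\|p^1-q\|^2\le\|p^1\|^2+\|q\|^2$ because $p^1\cdot q\ge0$. Hence
\[
0\le\|p^{n+1}-q\|^2\le B_n+2S_n\big(f(x^n)-V^*\big)-\|q\|^2.
\]
Dividing by $2S_n$ gives \eqref{eq:key}. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

For each $\eta>0$, we have $(\mu^k)^2\le\eta\mu^k$ for all but finitely many $k$. Since $S_n\to\infty$, it follows that $e_n:=B_n/(2S_n)\to0$. (Under the hypotheses of SKYZ, $B_n$ is simply bounded.) Inequality \eqref{eq:key} now gives
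\begin{equation}\label{eq:both}
f(x^n)\ge V^*-e_n,\qquad
\big\|v(x^n)^+\big\|^2\le\frac{2\,(\max_Z f-V^*+e_n)}{S_n}\longrightarrow0.
\end{equation}
As $V^*\ge f^*$ by \eqref{eq:weak}, the lottery $x^n$ is $\epsilon$-optimal for all large $n$. \qed

\subsection{Proof of Theorem \ref{thm:dual}}\label{app:dual}

We use one standard fact: on a compact metric space, every sequence of probability measures has a subsequence converging weak* to a probability measure \citep[Theorem 5.1]{billingsley1999}.

Run the algorithm with any rates as in Theorem \ref{thm:main}, for instance $\mu^k=1/k$, and let $\bar x$ be any weak* limit point of $(x^n)$. Since $f$ and $v$ are continuous, \eqref{eq:both} gives $v(\bar x)\le0$ and $f(\bar x)\ge V^*$. Together with \eqref{eq:weak}, this yields
\[
f^*\ge f(\bar x)\ge V^*\ge f^*.
\]
So $\bar x$ is optimal and $f^*=V^*$.

The infimum of $f(x)-p\cdot v(x)$ over $p\ge0$ equals $f(x)$ if $x$ is feasible and $-\infty$ otherwise. Its maximum over $x$ is therefore $f^*$. Finally, if $p^*$ is a Lagrange multiplier, applying \eqref{eq:mult} to point masses gives $V(p^*)\le f^*=V^*$. \qed

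\subsection{Proof of Proposition \ref{prop:rate}}\label{app:rate}

The bound on the payoff is immediate from \eqref{eq:key} and \eqref{eq:weak}. For the constraints we follow \citet{neely2014}. Put $s=S_n\|v(x^n)^+\|$. By \eqref{eq:key}, \eqref{eq:weak}, and \eqref{eq:mult},
\[
s^2\le B_n+2S_n\big(f(x^n)-f^*\big)\le B_n+2S_n\,p^*\cdot v(x^n)\le B_n+2\|p^*\|\,s.
\]
Thus $(s-\|p^*\|)^2\le\|p^*\|^2+B_n$, and so $s\le2\|p^*\|+\sqrt{B_n}$.

For the stated learning rates, both $B_n$ and $\sqrt{B_n}$ are at most $\|p^1\|^2+1+1/\rho$, and $S_n\ge n\mu^n=G^{-1}n^{(1-\rho)/2}$. Both errors are therefore at most $GKn^{-(1-\rho)/2}$, which is at most $\epsilon$ when $n\ge(GK/\epsilon)^{2/(1-\rho)}$. \qed

\end{document}
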